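\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L_V}
\newcommand{\CE}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\1}{\mathbf 1}
\newcommand{\xe}{\varepsilon}

\begin{document}

\title[Fractional Schr\"odinger operators with general potentials]{Boundary Harnack principle, Green functions and Poisson problems for fractional Schr\"odinger operators with general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the potential theory of $(-\Delta)^s+V$ in an arbitrary open subset of $\R^N$, where $V$ is locally bounded but has any sign and any growth at the boundary. We assume that the quadratic form is nonnegative and controls a local $L^q$ norm for some $q>\frac{2(N-1)}{N+1-2s}$. This holds for every potential below its critical coupling, and for the Hardy potential at the critical coupling. We prove a uniform boundary Harnack principle and two-sided estimates of the Green function, and we describe all nonnegative solutions of the Poisson problem with measure data. The exponent is sharp. As a consequence, positive entire solutions are unique up to a factor for every potential if and only if $N+2s<3$.
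\end{abstract}

\maketitle

{\footnotesize\textit{Key words: fractional Schr\"odinger operator; Hardy potential; boundary Harnack principle; Green function; Martin kernel; Radon measure.}}

\tableofcontents

\section{Introduction}

\subsection{Overview of the literature}
Let $N\ge1$ and $s\in(0,1)$. This paper concerns the operators
\[
\CL:=(-\Delta)^s+V,\qquad (-\Delta)^su(x)=\mathrm{p.v.}\int_{\R^N}(u(x)-u(y))\,j(x-y)\,dy,
\]
where $j(x):=C_{N,s}|x|^{-\kappa}$, $\kappa:=N+2s$, and $C_{N,s}$ is the usual constant.

The model singular potential is $V=\mu|x|^{-2s}$ with $N\ge2$. The operator is then nonnegative exactly when
$\mu\ge\mu_0:=-2^{2s}\Gamma^2(\frac{N+2s}4)/\Gamma^2(\frac{N-2s}4)$. By \cite{CW}, it annihilates two powers $|x|^{\tau_\pm}$ in $\R^N\setminus\{0\}$, with
\[
-N<\tau_-\le\tfrac{2s-N}2\le\tau_+<2s .
\]
The exponents coincide only for $\mu=\mu_0$, and then $-|x|^{\tau_+}\ln|x|$ is a second solution. Chen, Gkikas and Nguyen \cite{CGN} solved the Poisson problem for this operator in a bounded domain, for measures that integrate $\mathrm{dist}(x,\partial\Omega)^s|x|^{\tau_+}$, and applied the result to semilinear equations in \cite{CGN2}. They point out that a Green function was not available to them. Their substitute is a duality method built on the explicit solution $|x|^{\tau_+}$.

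For $V=0$ there is a complete theory, and it rests on the boundary Harnack principle. Bogdan \cite{Bo} proved this principle in Lipschitz domains. Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} proved it in all open sets, with a constant depending only on $N$ and $s$, and they identified the Martin boundary. Its consequences for Green functions are studied in \cite{Ja,Ha}. Potentials of Kato class are treated in \cite{BB1,BB2}, and large classes of jump processes and their perturbations in \cite{BKuK,CC}. A basic step in this theory is a local $L^\infty$ bound for solutions. That bound is false for an attractive Hardy potential, since $\tau_+<0$ when $\mu<0$.

Beyond the Kato class, sharp kernel estimates have been obtained for particular potentials. We refer to \cite{BGJP,JW,BBGM} for the Hardy potential in $\R^N$ and to \cite{CKSV} for critical nonnegative potentials. For general form-bounded attractive potentials, Frazier, Nazarov and Verbitsky \cite{FNV} bounded the Green function above and below by exponential expressions. The constants in the two exponents differ, so these bounds do not match even for the Hardy potential. When $s=1$, Ancona's theory \cite{An} gives a boundary Harnack principle for weakly coercive operators. It requires a geometric condition on the domain and a bound $|V|\le C\,\mathrm{dist}(\cdot,\partial\Omega)^{-2}$.

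We show that for $s<1$ neither a geometric condition nor a pointwise bound on the potential is needed.

\subsection{Introduction of the problem and main results}
Let $\Omega\subset\R^N$ be any nonempty open set. For a weight $h\ge0$ put
\[
\CE_h(u,v):=\frac12\iint(u(x)-u(y))(v(x)-v(y))\,h(x)h(y)\,j(x-y)\,dxdy .
\]
Let $\CE:=\CE_1$ and $Q(u,v):=\CE(u,v)+\int_\Omega Vuv\,dx$. We write $Q(u)=Q(u,u)$, and similarly for $\CE_h$. Our standing assumption is
\begin{equation}\label{standing}
V\in L^\infty_\loc(\Omega)\qquad\text{and}\qquad Q(\varphi)\ge0\quad\forall\varphi\in C_0^\infty(\Omega).
\end{equation}
A closed set of singularities of $V$ is simply removed from $\Omega$. Our aim is to describe the nonnegative solutions of
\begin{equation}\label{poisson}
\left\{\begin{aligned}\CL u&=\nu&&\text{in }\Omega,\\ u&=0&&\text{in }\R^N\setminus\Omega,\end{aligned}\right.
\end{equation}
where $\nu$ is a nonnegative Radon measure on $\Omega$. Equations and inequalities are understood in the sense of distributions, for functions in $L^1(\R^N;(1+|x|)^{-\kappa})$. In this generality there are no explicit solutions or barriers, and no Harnack chains. We use only the following information on $Q$.

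\begin{definition}
Let $q\in[1,2]$ and $\Lambda>0$. We say that $(S_q)$ holds if, for every ball $B$ of radius $r$ and every $\varphi\in C_0^\infty(\Omega\cap B)$,
\begin{equation}\tag{$S_q$}
\Big(\fint_B|\varphi|^q\Big)^{2/q}\le\Lambda\,r^{2s-N}Q(\varphi).
\end{equation}
We say that the weaker condition $(W_q)$ holds if, for the same $B$ and $\varphi$,
\begin{equation}\tag{$W_q$}
\Big(\fint_B|\varphi|^q\Big)^{2/q}\le\Lambda\,r^{2s-N}Q(\varphi)+\Lambda\Big(\fint_B|\varphi|\Big)^2 .
\end{equation}
An exponent $q\in[1,2]$ is called \emph{admissible} if
\[
q>q_*:=\frac{2(N-1)}{N+1-2s}.
\]
\end{definition}

Since $q_*<2$, the exponent $2$ is always admissible. The conditions hold in the following cases.\smallskip

$\bullet$ If $Q\ge\xe\,\CE$ for some $\xe>0$, then $(S_2)$ holds. This covers all $V\ge0$. It also covers $tV$ for \emph{every} $V$ satisfying \eqref{standing} and every $t\in[0,1)$, because the form of $tV$ is $(1-t)\CE+tQ$.

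$\bullet$ The potential $\mu|x|^{-2s}$ satisfies $(S_2)$ for all $\mu\ge\mu_0$. Indeed, for $\mu=\mu_0$ one has $\|\varphi\|_{L^2}^2\le C|B|^{2s/N}Q(\varphi)$ for all $\varphi\in C_0^\infty(B)$, by \cite[Theorem 2.3]{FLS}.

$\bullet$ Condition $(W_1)$ always holds, and $q=1$ is admissible exactly when $N+2s<3$. In that range Theorems \ref{th:BHP} and \ref{th:poisson} below need no coercivity at all.\smallskip

For an open set $U\subset\Omega$, let $G_U(x,y)$ be the minimal Green function of $\CL$ in $U$ (see Subsection \ref{sub:green}), and let $G_U[\nu]:=\int G_U(\cdot,y)\,d\nu(y)$. We write $G=G_\Omega$. The \emph{tail} of a function $u\ge0$ is
\[
T_u(z,r):=\int_{\R^N}\frac{u(y)}{(r+|y-z|)^{\kappa}}\,dy .
\]
Our first result compares a subsolution that vanishes on a portion of $\partial\Omega$ with an arbitrary supersolution. Put $c_0:=4^{-\kappa}C_{N,s}$.

\begin{theorem}\label{th:BHP}
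Assume $(W_q)$ with $q$ admissible. Let $z\in\R^N$, $r>0$, $K\ge0$ and $K'\in\R$. Let $u=G_U[\nu]$, where $U\subset\Omega$ is open, $\nu\ge0$, $\nu\le K\,dx$ in $U\cap B_{2r}(z)$, and $u\not\equiv\infty$ in $U$. Let $w\ge0$ in $\R^N$ satisfy $\CL w\ge K'$ in $\Omega\cap B_{2r}(z)$. Then
\begin{equation}\label{BHP}
\big(c_0T_w(z,r)+K'\big)\,u\le C\,\big(T_u(z,r)+K\big)\,w\quad\text{a.e. in }\Omega\cap B_r(z),
\end{equation}
where $C=C(N,s,q,\Lambda)$. In particular, if $u_i=G[\nu_i]\not\equiv\infty$ and the measures $\nu_1,\nu_2\ge0$ are nonzero and vanish in $B_{2r}(z)$, then
\[
\frac{u_1(x)}{u_2(x)}\le C\,\frac{u_1(y)}{u_2(y)}\qquad\forall x,y\in\Omega\cap B_r(z).
\]
\end{theorem}

The proof tests both $u$ and $w$ against the solution $\psi$ of one dual problem. The potential cancels in Green's identity for $u$ and $\psi$. A cut-off depending on $\psi/(u+\psi)$ bounds what is left by a capacity for the form $\CE_{u+\psi}$. We then estimate this capacity by choosing good spheres, which is why $N-1$ appears in $q_*$. The idea of gaining one dimension by optimizing over radial cut-offs is taken from Bella and Sch\"affner \cite{BS}, who used it for nonuniformly elliptic local equations. Measuring solutions by their tails goes back to \cite{BKK}, and $\CE_h$ with $h=|x|^{\tau_+}$ is the form used in \cite{FLS,CGN}.

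The second result reduces the Green function to functions of one variable. Define the global and local torsion functions
\[
\omega:=G[1],\qquad \omega_r(x):=G_{\Omega\cap B_r(x)}[1](x).
\]

\begin{theorem}\label{th:green}
Assume $(S_q)$ with $q$ admissible. Then, for all $x\ne y$ in $\Omega$,
\begin{equation}\label{green1}
G(x,y)\approx\int_{|x-y|}^\infty\frac{\omega_r(x)\,\omega_r(y)}{r^{N+2s}}\,\frac{dr}r ,
\end{equation}
where both sides may be infinite. If $\Omega$ is bounded, then $\omega\in L^1(\Omega)$ and
\begin{equation}\label{green2}
G(x,y)\approx\omega(x)\,\omega(y)\int_{|x-y|}^\infty\frac{1}{r^{N+2s}\,\big(1+T_\omega(x,r)\big)^2}\,\frac{dr}r .
\end{equation}
The constants depend only on $N,s,q,\Lambda$.
\end{theorem}

Thus any two-sided bound for $\omega$ gives a two-sided bound for $G$. As an illustration we take the operator of \cite{CGN}.

\begin{corollary}\label{cor:hardy}
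Let $N\ge2$, and let $D\ni0$ be a bounded $C^{1,1}$ domain of diameter $R$. Let $d(x)=\mathrm{dist}(x,\partial D)$, $\Omega=D\setminus\{0\}$ and $V=\mu|x|^{-2s}$ with $\mu\ge\mu_0$. Then $\omega(x)\approx d(x)^s|x|^{\tau_+}$ and
\[
\frac{G(x,y)}{\omega(x)\omega(y)}\approx\frac{|x-y|^{2s-N}}{(|x|+|y|)^{2\tau_+}(d(x)+|x-y|)^{2s}}+\1_{\{\mu=\mu_0\}}\ln\frac{2R}{|x|+|y|},
\]
with constants depending on $N,s,\mu,D$.
\end{corollary}

We turn to problem \eqref{poisson}. Following the terminology of \cite{BKK}, the set of \emph{accessible} boundary points is
\[
\partial_*\Omega:=\Big\{\xi\in\partial\Omega:\int_\Omega\frac{\omega(y)}{|y-\xi|^{N+2s}}\,dy=\infty\Big\}.
\]

\begin{theorem}\label{th:poisson}
Assume $(W_q)$ with $q$ admissible. Let $\Omega$ be bounded and $G\not\equiv\infty$.

$(i)$ For all $x\in\Omega$ and $\xi\in\partial\Omega$, the following limit exists and is finite:
\[
M(x,\xi):=\lim_{\Omega\ni y\to\xi}\frac{G(x,y)}{\omega(y)}.
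\]
Moreover, $\CL M(\cdot,\xi)=0$ in $\Omega$ if and only if $\xi\in\partial_*\Omega$.

$(ii)$ Let $\nu\ge0$. Problem \eqref{poisson} has a nonnegative solution if and only if $\int_\Omega\omega\,d\nu<\infty$. In that case the formula
\[
u=G[\nu]+\int_{\partial_*\Omega}M(\cdot,\xi)\,d\lambda(\xi)
\]
defines a bijection from the finite nonnegative measures $\lambda$ on $\partial_*\Omega$ onto the nonnegative solutions. Furthermore $\|u\|_{L^1}=\int_\Omega\omega\,d\nu+\lambda(\partial_*\Omega)$.
\end{theorem}

For $V=0$ this is the Martin representation of \cite{BKK}; see also \cite{JK}. Our last result shows that the threshold $q_*$ cannot be lowered.

\begin{theorem}\label{th:sharp}
Let $\Omega=\R^N$.

$(i)$ If $N+2s<3$, then for every $V\in L^\infty_\loc(\R^N)$ any two positive solutions of $\CL u=0$ are proportional. The same holds in every dimension under $(W_q)$ with $q$ admissible.

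$(ii)$ If $N+2s\ge3$, there is $V\in C^\infty(\R^N)$ for which $\CL u=0$ has two positive solutions that are not proportional.

$(iii)$ If $N+2s>3$, there is $V\in C^\infty(\R^N)$ which satisfies $(S_{q_*})$ and for which \eqref{BHP} holds with no constant $C$.
\end{theorem}

When $N+2s=3$ we have $q_*=1$, and $(ii)$ shows that \eqref{BHP} can fail under $(W_{q_*})$. Statement $(i)$ has no local counterpart: the functions $e^{\pm x_1}$ both solve $-\Delta u+u=0$.\medskip

\noindent\textbf{Organization of the paper.} Section \ref{sec:setting} contains a duality inequality and the construction of cut-off functions. Theorem \ref{th:BHP} is proved in Section \ref{sec:dual}. Theorem \ref{th:green} and Corollary \ref{cor:hardy} are proved in Section \ref{sec:green}, Theorem \ref{th:poisson} in Section \ref{sec:poisson}, and Theorem \ref{th:sharp} in Section \ref{sec:sharp}.\medskip

\noindent\textbf{Notation.} We write $B_r=B_r(0)$ and $J[u]=j*u$. The relation $U\Subset\Omega$ means that $\overline U$ is a compact subset of $\Omega$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N,s,q,\Lambda$, and $a\approx b$ means $cb\le a\le Cb$. In double integrals, $u_x$ stands for $u(x)$. We often use that $T_u(z,r)$ is nonincreasing in $r$, that $r^\kappa T_u(z,r)$ is nondecreasing in $r$, and that $T_u(z,r)\approx T_u(z',r)$ when $|z-z'|\le Cr$.

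\section{Function setting}\label{sec:setting}

\subsection{Energy spaces and Green functions}\label{sub:green}
Let $H_0^s(U)$ be the closure of $C_0^\infty(U)$ in $H^s(\R^N)$. It contains every $v\in H^s(\R^N)$ such that $|v|\le v'$ for some $v'\in H_0^s(U)$. Multiplication by a Lipschitz function with compact support in a ball $B$ maps it into $H_0^s(U\cap B)$. If $U\Subset\Omega$, the inequalities \eqref{standing}, $(S_q)$ and $(W_q)$ extend by density to $H^s_0(U\cap B)$. For $0\le h\in H_0^s(U)$ and bounded Lipschitz $\zeta$, expanding the squares gives
\begin{equation}\label{gsr}
Q(\zeta h)=Q(h,\zeta^2h)+\CE_h(\zeta).
\end{equation}

\begin{lemma}\label{lem:coercive}
If $U\Subset\Omega$ is open, then $Q$ is coercive on $H_0^s(U)$.
\end{lemma}
\begin{proof}[\textbf{Proof}]
Since $V$ is bounded in $U$ and $H^s_0(U)$ is compactly embedded in $L^2$, it suffices to exclude a function $0\le v\in H_0^s(U)$ with $v\not\equiv0$ and $Q(v)=0$. By \eqref{standing} and the Cauchy--Schwarz inequality, such a function would satisfy $Q(v,\varphi)=0$ for all $\varphi\in C_0^\infty(\Omega)$. But if $\varphi\ge0$ is nonzero and supported in $\Omega\setminus\overline U$, then $Q(v,\varphi)=-\int\varphi J[v]<0$.
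\end{proof}

We recall three standard facts from the theory of locally bounded potentials; see \cite{BB1,BB2}. They are used only qualitatively.

\begin{itemize}
\item[(G1)] For open $U\Subset\Omega$ there is a symmetric kernel $G_U$, positive in $U\times U$ and zero elsewhere, with the following property. For $f\in L^\infty$, the function $G_U[f]$ is the solution in $H_0^s(U)$ of $\CL u=f$ in $U$, and it is bounded and continuous in $U$. Moreover $G_{U_n}\uparrow G_U$ if $U_n\uparrow U$. This limit defines $G_U$ for every open $U\subset\Omega$.
\item[(G2)] Solutions of $\CL u=f$ with $f\in L^\infty_\loc$ are continuous and locally in $H^s$. If $\nu\ge0$ and $u=G_U[\nu]\not\equiv\infty$ in $U$, then $u$ has finite tail and $\CL u=\nu$ in $U$. It is continuous in any open subset of $U$ where $\nu$ has a bounded density. If $G_U\not\equiv\infty$, then $G_U$ is finite off the diagonal.
\item[(G3)] If $u\ge0$ solves $\CL u=0$ in $\Omega$ and $B\Subset\Omega$ is a ball, then $u\1_B=G_B\big[J[u\1_{\R^N\setminus B}]\big]$.
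\end{itemize}

If $\Omega$ is bounded and $G\not\equiv\infty$, then (G2) gives first $G(x,\cdot)\in L^1(\Omega)$ and then $\omega\in L^1(\Omega)\cap C(\Omega)$.

The next lemma is a Kato type inequality up to the boundary. We use the same truncation as in the proof of Kato's inequality in \cite{CGN}, but we keep the exterior term.

\begin{lemma}\label{lem:duality}
Let $U\Subset U'\subset\Omega$ be open, let $F\in L^\infty(U)$, and assume that $\psi:=G_U[F]\ge0$. Let $w\ge0$ in $\R^N$ satisfy $\CL w\ge K'+\nu$ in $U'$, where $K'\in\R$ and $\nu\ge0$. Then
\begin{equation}\label{duality}
K'\int\psi\,dx+\int\psi\,d\nu+\int_{\{\psi=0\}}w\,J[\psi]\,dx\le\int_{\{\psi>0\}}Fw\,dx .
\end{equation}
\end{lemma}
\begin{proof}[\textbf{Proof}]
Let $0\le\varphi\in C_0^\infty(\R^N)$ and $\theta=\min\{\psi/\xe,1\}$. Then $\varphi\theta\in H_0^s(U)$, so that $\CE(\psi,\varphi\theta)=\int(F-V\psi)\varphi\theta$. By symmetry,
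\begin{multline*}
\CE(\psi,\varphi\theta)-\CE(\psi,\varphi)\\
=\iint_{\{\psi_x>\psi_y\}}(\psi_x-\psi_y)\big[\varphi_y(\theta_x-\theta_y)+(1-\theta_x)(\varphi_y-\varphi_x)\big]j(x-y)\,dxdy .
\end{multline*}
Let $\xe\to0$. The second term in the bracket contributes $o(1)$, by dominated convergence. The first term is nonnegative, and Fatou's lemma applies to it. Hence
\[
(-\Delta)^s\psi+\1_{\{\psi=0\}}J[\psi]\le F\1_{\{\psi>0\}}-V\psi\quad\text{in }\mathcal D'(\R^N).
\]
Let the subscript $\delta$ denote mollification. For small $\delta$ we have $0\le\psi_\delta\in C_0^\infty(U')$. Using it as a test function for $w$, we get
\begin{multline*}
K'\int\psi_\delta+\int\psi_\delta\,d\nu+\int w\,\big(\1_{\{\psi=0\}}J[\psi]\big)_\delta\\
\le\int w\,\big[(F\1_{\{\psi>0\}})_\delta+V\psi_\delta-(V\psi)_\delta\big].
\end{multline*}
The last bracket is uniformly bounded, has bounded support, and converges a.e. to $F\1_{\{\psi>0\}}$. Since $\psi$ is continuous in $U$, Fatou's lemma gives \eqref{duality}.
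\end{proof}

Taking $F\ge0$ and exhausting $\Omega$, we obtain the minimality of Green potentials:
\begin{equation}\label{minimal}
w\ge0\ \text{ in }\R^N,\quad\CL w\ge\nu\ge0\ \text{ in }\Omega\qquad\Longrightarrow\qquad w\ge G[\nu]\ \text{ a.e.}
\end{equation}

\subsection{Cut-off functions adapted to a weight}
The exponent $q_*$ comes from the following lemma, in which $h$ need not solve any equation.

\begin{lemma}\label{lem:cutoff}
Let $p\in[1,2]$ with $p>q_*$, and let $10\le a<b\le20$. Put $A=\{a<|x|<b\}$, and let $h\ge0$ belong to $L^p(A)$ and have finite tail. There is a Lipschitz function $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ in $B_a$ and $\zeta=0$ outside $B_b$, such that
\[
\CE_h(\zeta)\le\frac{C(N,s,p)}{(b-a)^{\kappa+3}}\Big(\|h\|_{L^p(A)}^2+T_h(0,10)^2\Big).
\]
\end{lemma}
\begin{proof}[\textbf{Proof}]
Put $\ell=(b-a)/3$ and $S=\int_Ah^p$. Let $E$ be the set of $t\in(a+\ell,b-\ell)$ such that
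\begin{equation}\label{goodradii}
\int_{A\cap\{||x|-t|<\delta\}}h^p\,dx\le\frac{12\,\delta S}{\ell}\qquad\forall\delta>0 .
\end{equation}
The weak type $(1,1)$ maximal inequality on the line, applied to the image of $h^p\1_Adx$ under $x\mapsto|x|$, gives $|E|\ge\ell/2$. Define
\[
\zeta(x):=\frac{|E\cap(|x|,\infty)|}{|E|}.
\]
If $\zeta_x\ne\zeta_y$, then $x$ or $y$ lies in $B_{20}$. The pairs with $|x-y|\ge\ell$ therefore contribute at most $C\ell^{-\kappa}T_h(0,10)^2$ to $\CE_h(\zeta)$.

Now let $\delta=2^{-i}\ell$ with $i\ge0$, and consider the pairs with $\delta/2\le|x-y|<\delta$. For them,
\[
(\zeta_x-\zeta_y)^2\le\frac{2\delta}\ell\,|\zeta_x-\zeta_y|\le\frac{2\delta}\ell\fint_E\1_{\{||x|-t|<\delta\}}\1_{\{||y|-t|<\delta\}}\,dt .
\]
For $t\in E$ the function $h^t:=h\1_{\{||x|-t|<\delta\}}$ vanishes outside $A$. Since $1\le p\le2$, Young's convolution inequality and \eqref{goodradii} give
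\[
\iint_{\{|x-y|<\delta\}}h^t_x\,h^t_y\,dxdy\le C\delta^{2N-\frac{2N}p}\|h^t\|_{L^p}^2\le C\delta^{2N-\frac{2N}p}\Big(\frac{\delta S}\ell\Big)^{2/p}.
\]
These pairs thus contribute at most $C\ell^{-1-2/p}\,\delta^\gamma S^{2/p}$, where
\[
\gamma=N+1-2s-\frac{2(N-1)}p .
\]
The condition $p>q_*$ says that $\gamma>0$. Summing over $i$ completes the proof.
\end{proof}

\section{Dual problems: the boundary Harnack principle}\label{sec:dual}

Theorem \ref{th:BHP} and its hypotheses are invariant under translations and dilations. In this section we take $z=0$ and $r=10$, and we write $T_u=T_u(0,10)$. We begin with subsolutions of finite energy.

\begin{proposition}\label{prop:main}
Assume $(W_q)$ with $q$ admissible. Let $O\Subset\Omega$ be open, $U=O\cap B_{19}$, $K\ge0$ and $K'\in\R$. Assume that $0\le u\in H_0^s(O)$ satisfies
\begin{equation}\label{subsol}
Q(u,v)\le K\int v\,dx\qquad\forall\,0\le v\in H_0^s(U).
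\end{equation}
Assume that $w\ge0$ in $\R^N$ and $\CL w\ge K'$ in $\Omega\cap B_{20}$. Then
\begin{equation}\label{BHPweak}
(c_0T_w+K')\int ug\,dx\le C\,(T_u+K)\int wg\,dx
\end{equation}
for every bounded $g\ge0$ that vanishes outside $B_{10}$.
\end{proposition}
\begin{proof}[\textbf{Proof}]
We may assume that $u\not\equiv0$ and, by homogeneity, that $T_u+K=1$. We may also assume that $g$ vanishes outside $U$ and that $g\not\equiv0$.\smallskip

\noindent\textbf{Step 1.} \emph{The dual problem.} Let $c_1=40^{-\kappa}C_{N,s}$, so that $j(x-y)\ge c_1$ in $U\times U$. By Lemma \ref{lem:coercive} there is $\psi\in H_0^s(U)$ such that
\begin{equation}\label{dual}
\widetilde Q(\psi,v):=Q(\psi,v)+c_1\int\psi\,dx\int v\,dx=\int gv\,dx\qquad\forall v\in H_0^s(U).
\end{equation}
We have
\[
\widetilde Q(\psi^+,\psi^-)=-\iint\psi^+_x\psi^-_y\,\big(j(x-y)-c_1\big)\,dxdy\le0 .
\]
The choice $v=\psi^-$ then gives $\widetilde Q(\psi^-)\le0$, so $\psi\ge0$. Also $\psi\not\equiv0$. After multiplying $g$ by a constant, we may assume that $\int\psi=1$. Then $\psi=G_U[g-c_1]$.\smallskip

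\noindent\textbf{Step 2.} \emph{The lower bound for $w$.} Both $c_1$ and $J[\psi](y)$ are at least $c_0(10+|y|)^{-\kappa}$, for every $y\in\R^N$. Lemma \ref{lem:duality} with $F=g-c_1$ and $\nu=0$ gives
\begin{equation}\label{lower}
c_0T_w+K'\le\int wg\,dx .
\end{equation}
It remains to prove that $\int ug\le C$.\smallskip

\noindent\textbf{Step 3.} \emph{A capacity estimate.} Put $h=u+\psi$, and note that $T_h\le C$. We claim that there is a Lipschitz function $\zeta$ with
\begin{equation}\label{capacity}
0\le\zeta\le1,\qquad\zeta=1\text{ in }B_{14},\qquad\zeta=0\text{ outside }B_{15},\qquad\CE_h(\zeta)\le C .
\end{equation}
If $q=1$, this is Lemma \ref{lem:cutoff} with $p=1$. Otherwise fix $p$ with $\max\{1,q_*\}<p<q$. For $0\le t\le3$ put
\[
A_t=\{14-t<|x|<15+t\},\qquad I(t)=\|h\|^2_{L^q(A_t)} .
\]
The function $I$ is bounded, since $h\in L^2$. Let $0\le t<t'\le3$. Apply Lemma \ref{lem:cutoff} to the intervals $(15+t,15+t')$ and $(14-t',14-t)$, and let $\chi$ be the first cut-off minus the second. Then $0\le\chi\le1$, $\chi=1$ in $A_t$, $\chi=0$ outside $A_{t'}$, and
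\[
\CE_h(\chi)\le C(t'-t)^{-\kappa-3}\big(\|h\|^2_{L^p(A_{t'})}+1\big).
\]
The function $\chi^2h$ belongs to $H_0^s(U)$ and vanishes in $B_{10}$. Hence \eqref{subsol} and \eqref{dual} give $Q(h,\chi^2h)\le K\int\chi^2h\le C$. By $(W_q)$ in $B_{20}$ and \eqref{gsr},
\[
I(t)\le C\big(Q(\chi h)+\|\chi h\|_{L^1}^2\big)\le C(t'-t)^{-\kappa-3}\big(\|h\|^2_{L^p(A_{t'})}+1\big).
\]
Interpolation between $L^1$ and $L^q$ gives $\|h\|^2_{L^p(A_{t'})}\le CI(t')^\vartheta$ for some $\vartheta\in(0,1)$. By Young's inequality,
\[
I(t)\le\tfrac12I(t')+C(t'-t)^{-\frac{\kappa+3}{1-\vartheta}} .
\]
The standard iteration lemma \cite[Lemma 6.1]{Gi} yields $I(0)\le C$. Lemma \ref{lem:cutoff} with $(a,b)=(14,15)$ now proves \eqref{capacity}.\smallskip

\noindent\textbf{Step 4.} \emph{The upper bound for $u$.} Put $f=\psi/h$, with $f=0$ where $h=0$, and
\[
\eta:=\min\{1,(2\zeta-f)^+\}.
\]
Since $0\le f\le1$, we have $\eta=1$ in $B_{14}$ and $0\le\eta\le2\zeta$.

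We check that $\eta u$ and $\eta\psi$ are test functions. For a fixed value of $\zeta$, both are Lipschitz functions of the pair $(u,\psi)\in[0,\infty)^2$, with an absolute constant. Indeed, the gradient of $\psi/(u+\psi)$ in these variables has length at most $1/(u+\psi)$. Their increments between $x$ and $y$ are therefore bounded by
\[
C|u_x-u_y|+C|\psi_x-\psi_y|+2h_y|\zeta_x-\zeta_y| .
\]
So they lie in $H^s(\R^N)$. They are dominated by $2\zeta h\in H_0^s(U)$, and hence they lie in $H_0^s(U)$.

In the next identity the potential cancels:
\begin{align*}
Q(\psi,\eta u)-Q(u,\eta\psi)&=\frac12\iint(\eta_x-\eta_y)(\psi_xu_y-\psi_yu_x)\,j(x-y)\,dxdy\\
&=\frac12\iint(\eta_x-\eta_y)(f_x-f_y)\,h_xh_y\,j(x-y)\,dxdy .
\end{align*}
We claim that
\[
(\eta_x-\eta_y)(f_x-f_y)\le(\zeta_x-\zeta_y)^2 .
\]
By symmetry we may assume that $e:=f_x-f_y\ge0$. The map $t\mapsto\min\{1,t^+\}$ is nondecreasing and $1$-Lipschitz, so $\eta_x-\eta_y\le(2(\zeta_x-\zeta_y)-e)^+$. The claim follows from the inequality $e(2t-e)\le t^2$.

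Combining this with \eqref{dual}, \eqref{subsol} and \eqref{capacity}, we obtain
\[
\int(g-c_1)\eta u\,dx-K\int\eta\psi\,dx\le\CE_h(\zeta)\le C .
\]
Here $\eta g=g$, $\int\eta u\le CT_u\le C$ and $K\int\eta\psi\le1$. Thus $\int ug\le C$. Together with \eqref{lower}, this proves \eqref{BHPweak}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:BHP}}]
Choose open sets $U_n\Subset U_{n+1}$ with union $U$. Let $\nu_n=\1_{U_{n-1}}\nu$, and let $\nu_{n,\delta}$ be its mollification. For small $\delta$ we have $\nu_{n,\delta}\le K$ in $B_{19}$, so $G_{U_n}[\nu_{n,\delta}]$ satisfies \eqref{BHPweak}. For any bounded $g$ the function $G_{U_n}[g]$ is continuous in $U_n$, and therefore
\[
\int g\,G_{U_n}[\nu_{n,\delta}]\,dx=\int G_{U_n}[g]\,\nu_{n,\delta}\,dx\to\int g\,G_{U_n}[\nu_n]\,dx\quad\text{as }\delta\to0 .
\]
This applies in particular to the weight defining the tail. Hence $G_{U_n}[\nu_n]$ satisfies \eqref{BHPweak}, and so does $u$ by monotone convergence. Since $g$ is arbitrary, \eqref{BHP} follows.

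For the last assertion, apply \eqref{BHP} with $K=K'=0$ to the pairs $(u_1,u_2)$ and $(u_2,u_1)$, and use the continuity given by (G2).
\end{proof}

\section{Green function estimates}\label{sec:green}

In this section and the next we write $\Theta(z,r):=1+T_\omega(z,r)$.

\subsection{General potentials}

\begin{proof}[\textbf{Proof of Theorem \ref{th:green}}]
In the first three steps $\Omega$ is bounded.\smallskip

\noindent\textbf{Step 1.} \emph{Torsion functions.} Let $U\Subset\Omega\cap B_{2r}(z)$ and $v=G_U[1]$. By $(S_q)$ and H\"older's inequality, $(\int v)^2\le Cr^\kappa Q(v)=Cr^\kappa\int v$. By exhaustion, the function $v=G_{\Omega\cap B_{2r}(z)}[1]$ satisfies $\int v\le Cr^\kappa$, and so $T_v(z,r)\le C$. In particular $\omega\in L^1(\Omega)$. Theorem \ref{th:BHP} with $K=K'=1$, applied to $(v,\omega)$ and to $(\omega,v)$, gives
\begin{equation}\label{torsion}
G_{\Omega\cap B_{2r}(z)}[1]\approx\frac{\omega}{\Theta(z,r)}\quad\text{in }\Omega\cap B_r(z).
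\end{equation}

\noindent\textbf{Step 2.} \emph{Decomposition into scales.} Fix $x\ne y$ in $\Omega$ and put $\rho=|x-y|$. For $k\ge0$ set
\[
r_k=2^{k+1}\rho,\quad U_k=\Omega\cap B_{2r_k}(y),\quad m_k=G_{U_k}[1](y),\quad b_k=\frac1{r_k^\kappa\,\Theta(y,r_k)} .
\]
Let $m_{-1}=0$, $v_0=G_{U_0}(\cdot,y)$, and $v_k=G_{U_k}(\cdot,y)-G_{U_{k-1}}(\cdot,y)$ for $k\ge1$. Then $v_k\ge0$ vanishes outside $U_k$ and has integral $m_k-m_{k-1}$. Moreover $G(x,y)=\sum_kv_k(x)$. We claim that
\begin{equation}\label{pieces}
v_k(x)\approx\omega(x)\,b_k\,(m_k-m_{k-1}).
\end{equation}

For $k=0$, apply Theorem \ref{th:BHP} with $z=x$ and $r=\rho/2$ to the pairs $(v_0,\omega)$ and $(\omega,v_0)$. This gives $v_0(x)\approx\omega(x)T_{v_0}(x,\rho/2)/\Theta(x,\rho/2)$. Since $T_{v_0}(x,\rho/2)\approx r_0^{-\kappa}m_0$, we get \eqref{pieces}.

For $k\ge1$ we argue in the same way with $z=y$ and $r=r_{k-1}$. Here $\CL v_k=0$ in $U_{k-1}$ and $T_{v_k}(y,r_{k-1})\approx r_k^{-\kappa}(m_k-m_{k-1})$. Theorem \ref{th:BHP} with $(u,w)=(\omega,v_k)$ gives the lower bound in \eqref{pieces}. For the upper bound we need \eqref{BHP} with $(u,w)=(v_k,\omega)$ and $K=0$. Let $\Omega_n\Subset\Omega$ exhaust $\Omega$, and let $g_\delta$ be mollifiers centred at $y$. The functions
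\[
G_{\Omega_n\cap U_k}[g_\delta]-G_{\Omega_n\cap U_{k-1}}[g_\delta]\in H_0^s(\Omega_n)
\]
are nonnegative weak solutions of $\CL v=0$ in $\Omega_n\cap U_{k-1}$. After rescaling, Proposition \ref{prop:main} applies to them. Letting $\delta\to0$ and then $n\to\infty$, as in the proof of Theorem \ref{th:BHP}, we obtain the required inequality.\smallskip

\noindent\textbf{Step 3.} \emph{Summation.} The sequence $b_k$ decreases to $0$, and $m_k$ is bounded. By \eqref{torsion}, $m_k\approx\omega(y)r_k^\kappa b_k$. Summing \eqref{pieces} by parts, we find
\[
G(x,y)\approx\omega(x)\sum_{k\ge0}m_k(b_k-b_{k+1})\approx\omega(x)\omega(y)\sum_{k\ge0}r_k^\kappa b_k(b_k-b_{k+1}).
\]
The series $\sum r_k^\kappa b_k^2$ converges because $\Theta\ge1$, and
\[
\sum r_k^\kappa b_k^2\ge\sum r_k^\kappa b_k(b_k-b_{k+1})\ge\frac12\sum r_k^\kappa(b_k^2-b_{k+1}^2)\ge\frac{1-2^{-\kappa}}2\sum r_k^\kappa b_k^2 .
\]
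Hence $G(x,y)\approx\omega(x)\omega(y)\sum_kr_k^{-\kappa}\Theta(y,r_k)^{-2}$. Since $\Theta(x,r)\approx\Theta(y,r_k)$ for $r_k/2\le r\le r_k$, this is \eqref{green2}.\smallskip

\noindent\textbf{Step 4.} \emph{Arbitrary open sets.} For bounded $\Omega$, \eqref{torsion} gives $\omega_r(x)\approx\omega(x)/\Theta(x,r)$, so \eqref{green1} follows from \eqref{green2}. In general, apply \eqref{green1} in $\Omega\cap B_R$ and let $R\to\infty$. Both sides converge monotonically.
\end{proof}

\subsection{The fractional Hardy operator}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:hardy}}]
In this proof the constants may depend on $\mu$ and $D$. By \cite[Section 4]{CGN}, the equation $\CL u=1$ has a nonnegative solution in $\Omega$ with $u\le Cd^s|x|^{\tau_+}$. By \eqref{minimal}, $\omega$ obeys the same bound. Near $\partial D$ the potential is bounded, and Hopf's lemma gives $\omega\ge cd^s$.

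For the lower bound near the origin, let $\Phi=|x|^{\tau_-}$ if $\mu>\mu_0$, and $\Phi=-|x|^{\tau_+}\ln|x|$ if $\mu=\mu_0$. Fix $r>0$ and $\chi\in C_0^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{3r}$. For $0<\xe<1$, the function $u_\xe=\chi\,(|x|^{\tau_+}-\xe\Phi)^+$ is Lipschitz and has compact support in $\Omega$. By Kato's inequality, $\CL u_\xe\le C$ in $\Omega\cap B_{2r}$, with $C$ independent of $\xe$. Proposition \ref{prop:main} gives $u_\xe\le C\omega$ in $B_r$. Letting $\xe\to0$, we conclude that $\omega\approx d^s|x|^{\tau_+}$.

For $r\le2R$, the mean of $\omega$ over $B_r(x)$ is now comparable to $(|x|+r)^{\tau_+}(d(x)+r)^s$. Both exponents are smaller than $2s$, and $|x|$ and $d(x)$ cannot both be small. Summing over dyadic annuli gives
\[
\Theta(x,r)\approx r^{-2s}(|x|+r)^{\tau_+}(d(x)+r)^s\quad\text{for }r\le2R,
\]
while $\Theta(x,r)\approx1$ for $r\ge R$. By \eqref{green2},
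\[
\frac{G(x,y)}{\omega(x)\omega(y)}\approx\int_{|x-y|}^{2R}\frac{r^{2s-N}}{(|x|+r)^{2\tau_+}(d(x)+r)^{2s}}\,\frac{dr}r .
\]
If $\mu>\mu_0$, then $2s-N$ and $2s-N-2\tau_+$ are negative, so the lower endpoint dominates. If $\mu=\mu_0$, the second exponent vanishes, and the range $r>|x|+|y|$ adds the logarithm. Since $|x|+|x-y|\approx|x|+|y|$, the result follows.
\end{proof}

\section{Poisson problems}\label{sec:poisson}

Throughout this section the assumptions of Theorem \ref{th:poisson} are in force.

\subsection{The Martin kernel}

\begin{proof}[\textbf{Proof of Theorem \ref{th:poisson} $(i)$}]
\emph{Existence of the limit.} Fix $x\in\Omega$ and $\xi\in\partial\Omega$, and put $u=G(x,\cdot)$. In this proof all balls are centred at $\xi$. Let $R<|x-\xi|/2$. By Theorem \ref{th:BHP}, $u/\omega$ is bounded in $\Omega\cap B_R$. Let $\alpha$ and $\beta$ be its infimum and supremum there, and put $o(R)=\beta-\alpha$. It suffices to show that, if $o(R)>0$, then $o(r)\le(1-c)\,o(R)$ for some $r<R$.

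The functions
\[
w_1=(u-\alpha\omega)\1_{B_R},\qquad w_2=(\beta\omega-u)\1_{B_R}
\]
are nonnegative, and their sum is $o(R)\,\omega\1_{B_R}$. In $\Omega\cap B_R$ they satisfy $\CL w_i=F_i$, where $F_1$ and $F_2$ are continuous in $B_R$ and
\[
F_1+F_2=o(R)\big(1+J[\omega\1_{\R^N\setminus B_R}]\big).
\]
For $r<R/4$ put $K_i=\inf_{B_{2r}}F_i$. Then $K_1+K_2\to(F_1+F_2)(\xi)$ as $r\to0$. So, for small $r$,
\[
\sum_{i=1}^2\big(c_0T_{w_i}(\xi,r)+K_i\big)\ge o(R)\Big(c_0T_{\omega\1_{B_R}}(\xi,r)+\tfrac12+\tfrac12J[\omega\1_{\R^N\setminus B_R}](\xi)\Big).
\]
The right-hand side is at least $c\,o(R)\,\Theta(\xi,r)$, and one of the two terms on the left is at least half of this. For that index, Theorem \ref{th:BHP} applied to $(\omega,w_i)$ gives $w_i\ge c\,o(R)\,\omega$ in $\Omega\cap B_r$. Hence $o(r)\le(1-c)\,o(R)$.\smallskip

\noindent\emph{The equation for $M$.} Put $M(x,y)=G(x,y)/\omega(y)$ also for $y\in\Omega$. We have shown that $M(x,\cdot)$ is continuous in $\overline\Omega\setminus\{x\}$. Since $\int G(\cdot,y)=\omega(y)$, Theorem \ref{th:BHP} for the pair $(G(\cdot,y),\omega)$, with $z=x$ and $2r=|x-y|$, gives
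\begin{equation}\label{Mbound}
M(x,y)\le C\,\omega(x)\,|x-y|^{-\kappa},\qquad x\in\Omega,\ y\in\overline\Omega\setminus\{x\}.
\end{equation}
For $y\in\Omega$, the measure $M(x,y)\,dx$ has mass $1$. By \eqref{Mbound} and dominated convergence away from $\xi$, it converges weakly as $y\to\xi$ to
\[
M(x,\xi)\,dx+a(\xi)\,\delta_\xi,\qquad\text{where }a(\xi):=1-\int_\Omega M(x,\xi)\,dx\ge0 .
\]
Let $\varphi\in C_0^\infty(\Omega)$. Then $\CL\varphi$ is bounded, and near $\xi$ it equals the continuous function $-J[\varphi]$. Also $\int M(\cdot,y)\CL\varphi=0$ for $y\in\Omega$ near $\xi$. In the limit we get
\[
\CL M(\cdot,\xi)=a(\xi)\,j(\cdot-\xi)\quad\text{in }\Omega .
\]
It remains to prove that
\begin{equation}\label{access}
a(\xi)=0\iff\xi\in\partial_*\Omega .
\end{equation}
By \eqref{minimal}, $1\ge\int M(\cdot,\xi)\ge a(\xi)\int\omega\,j(\cdot-\xi)$. So $a(\xi)=0$ if $\xi\in\partial_*\Omega$. If $\xi\notin\partial_*\Omega$, then $\Theta_0:=\sup_r\Theta(\xi,r)$ is finite. Theorem \ref{th:BHP} for the pair $(\omega,G[\1_{B_{2r}}])$, with $K=K'=1$, gives
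\[
\int_{B_{2r}}M(x,y)\,dx=\frac{G[\1_{B_{2r}}](y)}{\omega(y)}\ge\frac c{\Theta_0}\qquad\forall y\in\Omega\cap B_r .
\]
Letting $y\to\xi$ and then $r\to0$, we find $a(\xi)\ge c/\Theta_0>0$.
\end{proof}

\subsection{Measure sources}
We write $M[\lambda]=\int M(\cdot,\xi)\,d\lambda(\xi)$. We shall use the following remark:
\begin{equation}\label{maxpr}
\CL v=0\ \text{ in }\Omega,\quad v\le L\omega\ \text{ in }\R^N\text{ for some }L>0\qquad\Longrightarrow\qquad v\le0 .
\end{equation}
It follows from \eqref{minimal}, applied to $w=L\omega-v$ and $\nu=L\,dx$.

\begin{proof}[\textbf{Proof of Theorem \ref{th:poisson} $(ii)$}]
\emph{Solvability.} We have $\int G[\nu]\,dx=\int\omega\,d\nu$. The criterion therefore follows from (G2) and \eqref{minimal}. If $\lambda\ge0$ is a finite measure on $\partial_*\Omega$, then $(i)$ and \eqref{access} show that $\CL M[\lambda]=0$ in $\Omega$ and $\int M[\lambda]=\lambda(\partial_*\Omega)$.\smallskip

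\noindent\emph{Representation.} Let $u\ge0$ solve \eqref{poisson}, and put $v=u-G[\nu]$. Then $v\ge0$ by \eqref{minimal}, $\CL v=0$ in $\Omega$, and $v$ is continuous in $\Omega$. Let $v_n=\min\{v,n\omega\}$. By Kato's inequality, $\nu_n:=\CL v_n\ge0$ in $\Omega$. By \eqref{minimal} and \eqref{maxpr}, $v_n=G[\nu_n]$. The measure $\lambda_n:=\omega\,\nu_n$ thus has mass $\int v_n$, which tends to $\int v$.

On any open set $U\Subset\Omega$ we have $v_n=v$ for large $n$, and so $\nu_n=J[v-v_n]\to0$ locally uniformly in $U$. Hence a subsequence of $\lambda_n$ converges weakly on $\overline\Omega$ to a measure $\lambda$ on $\partial\Omega$ of mass $\int v$.

Let $g$ be bounded with compact support in $\Omega$. By $(i)$ and \eqref{Mbound}, $G[g]/\omega$ extends continuously to $\overline\Omega$, with boundary values $\int g\,M(\cdot,\xi)$. Therefore
\[
\int gv\,dx=\lim_{n\to\infty}\int\frac{G[g]}\omega\,d\lambda_n=\int g\,M[\lambda]\,dx .
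\]
So $v=M[\lambda]$, and $\lambda(\partial\Omega)=\int v=\int(1-a)\,d\lambda$. By \eqref{access}, $\lambda$ is carried by $\partial_*\Omega$.\smallskip

\noindent\emph{Uniqueness.} Suppose that $M[\lambda_1]=M[\lambda_2]$, with $\lambda_1,\lambda_2$ carried by $\partial_*\Omega$. After subtracting $\min\{\lambda_1,\lambda_2\}$, we may assume that the two measures are mutually singular. Call the common function $v$. Given $\xe>0$, choose disjoint compact sets $E_1,E_2\subset\partial\Omega$ with $\lambda_i(\partial\Omega\setminus E_i)<\xe$. Put
\[
e=M[\1_{\partial\Omega\setminus E_1}\lambda_1]+M[\1_{\partial\Omega\setminus E_2}\lambda_2].
\]
Every point is at distance at least $\frac12\mathrm{dist}(E_1,E_2)$ from one of the two sets. By \eqref{Mbound}, for some $L$,
\[
v-e\le\min\big\{M[\1_{E_1}\lambda_1],M[\1_{E_2}\lambda_2]\big\}\le L\omega .
\]
Now \eqref{maxpr} gives $v\le e$. Hence $\lambda_i(\partial_*\Omega)=\int v\le2\xe$, and so $\lambda_1=\lambda_2=0$.
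\end{proof}

\section{Entire solutions and sharpness}\label{sec:sharp}

\subsection{Uniqueness of positive solutions}
Let $\Omega=\R^N$, and let $u\ge0$ solve $\CL u=0$. By (G3), $u\1_{B_{4r}}$ is the Green potential in $B_{4r}$ of a function which is at most $CT_u(0,r)$ in $B_{2r}$. Whenever \eqref{BHP} is valid, it therefore gives
\begin{equation}\label{entire}
\big(c_0T_w(0,r)+K'\big)\,u\le C\,T_u(0,r)\,w\quad\text{a.e. in }B_r,
\end{equation}
for every $w\ge0$ with $\CL w\ge K'$ in $B_{2r}$.

\begin{proof}[\textbf{Proof of Theorem \ref{th:sharp} $(i)$}]
Let $u$ and $w$ be positive solutions. Testing the equation for $w$ with $\varphi^2/w$ gives $Q(\varphi)=\CE_w(\varphi/w)\ge0$, as in \eqref{gsr}. So \eqref{standing} holds. If $N+2s<3$, then $(W_1)$ holds with $\Lambda=1$, and $q=1$ is admissible. In both cases of the statement, \eqref{entire} is thus available.

Put $v=u-(\inf u/w)\,w\ge0$, and suppose that $v\not\equiv0$. Apply \eqref{entire} with $K'=0$ to $(v,w)$ and to $(w,v)$. We get $\sup_{B_r}v/w\le C\inf_{B_r}v/w$. The right-hand side tends to $0$ as $r\to\infty$, which is a contradiction.
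\end{proof}

\subsection{Counterexamples}
From now on $\kappa\ge3$, so that $N\ge2$. We write $x=(x_1,x')$, and $B'_\delta$ denotes the ball of radius $\delta$ about the origin of $\R^{N-1}$. Given a smooth function $h>0$ with finite tail, we take
\[
V:=-\frac{(-\Delta)^sh}{h}\in C^\infty(\R^N).
\]
Then $\CL h=0$ and $\CL(h\varphi)(x)=\mathrm{p.v.}\int(\varphi_x-\varphi_y)h_y\,j(x-y)\,dy$. Symmetrizing, we obtain
\begin{equation}\label{gsr2}
\int hf\,\CL(h\varphi)\,dx=\CE_h(f,\varphi),\qquad Q(h\varphi)=\CE_h(\varphi),
\end{equation}
for $\varphi\in C_0^\infty(\R^N)$ and bounded Lipschitz $f$. In particular \eqref{standing} holds. In both examples $h$ concentrates along the $x_1$-axis.

\begin{proof}[\textbf{Proof of Theorem \ref{th:sharp} $(ii)$}]
We adapt the classical construction of a bounded harmonic function of finite energy on a space with two transient ends. For $n\ge1$ put $\delta_n=2^{-16^n}$ and $\chi_n=\1_{B'_{\delta_n}}/|B'_{\delta_n}|$. Choose a smooth integrable $h>0$, even in $x_1$ and bounded in $\{|x_1|\le2\}$, such that
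\[
h(x)\ge2^{-n}\chi_n(x')\qquad\text{for }n\le x_1\le n+3,\ n\ge1 .
\]
A Gaussian plus a locally finite sum of bump functions will do.\smallskip

\noindent\textbf{Step 1.} \emph{Functions of finite energy have limits at both ends.} Let $f$ be bounded with $\CE_h(f)<\infty$. Put
\[
g_n(t)=\int f(t,x')\chi_n(x')\,dx',\qquad a_n(f)=\int_n^{n+1}g_n\,dt .
\]
We claim that
\begin{equation}\label{ends}
|a_{n+1}(f)-a_n(f)|^2\le C4^{-n}\CE_h(f).
\end{equation}
Define
\[
\varrho(t)=\|g_n(\cdot+t)-g_n\|_{L^2(n,n+2)},\qquad\tilde\varrho(t)=\|g_n(\cdot+t)-g_{n+1}\|_{L^2(n+1,n+2)} .
\]
If $|x'|,|y'|\le\delta_n$ and $t=y_1-x_1\in[\delta_n/3,1]$, then $j(x-y)\ge ct^{-\kappa}\ge ct^{-3}$. By Jensen's inequality,
\begin{equation}\label{moduli}
\int_{\delta_n/3}^1\big(\varrho(t)^2+\tilde\varrho(t)^2\big)\frac{dt}{t^3}\le C4^n\CE_h(f).
\end{equation}

Let $\Delta_1=\int_{n+1}^{n+2}g_n-\int_n^{n+1}g_n$. Take $m=2^i$ with $1\le i\le16^n$, and $t\in I_m:=(\frac1{3m},\frac2{3m})$. Slide the interval $[n,n+1]$ onto $[n+1,n+2]$ by $m$ steps of length $t$ and $m$ steps of length $\frac1m-t$. This gives $|\Delta_1|\le m\big(\varrho(t)+\varrho(\frac1m-t)\big)$. Squaring and averaging over $I_m$, we get
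\[
\Delta_1^2\le C\int_{I_m}\varrho(t)^2\frac{dt}{t^3}.
\]
The $16^n$ intervals $I_m$ are disjoint. Hence \eqref{moduli} yields $\Delta_1^2\le C4^{-n}\CE_h(f)$.

Next, $\Delta_2=\int_{n+1}^{n+2}(g_{n+1}-g_n)$ satisfies $|\Delta_2|\le\varrho(t)+\tilde\varrho(t)$. Averaging over $t\in(\delta_n,2\delta_n)$ gives $\Delta_2^2\le C\delta_n^24^n\CE_h(f)$. Since $a_{n+1}-a_n=\Delta_1+\Delta_2$, the claim \eqref{ends} follows.

Consequently $\ell_+(f):=\lim_na_n(f)$ exists, and
\begin{equation}\label{ell}
|\ell_+(f)|\le|a_1(f)|+C\,\CE_h(f)^{1/2}.
\end{equation}
Reflection in $x_1$ defines a second linear functional $\ell_-$ with the analogous bound.\smallskip

\noindent\textbf{Step 2.} \emph{A second solution.} Let $f_0=f_0(x_1)$ be smooth, with $0\le f_0\le1$, $f_0=0$ for $x_1\le-1$ and $f_0=1$ for $x_1\ge1$. Then $\CE_h(f_0)<\infty$, because $h$ is integrable and is bounded in $\{|x_1|\le2\}$.

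Let $(f_k)$ be a minimizing sequence for $\CE_h$ among the Lipschitz functions that equal $f_0$ outside a compact set. By truncation we may assume $0\le f_k\le1$. By the parallelogram law, the sequence is Cauchy for $\CE_h$. It is also bounded in $H^s_\loc$, so a subsequence converges a.e. to some $f$. By Fatou's lemma, $\CE_h(f_k-f)\to0$. By minimality, $\CE_h(f,\varphi)=0$ for all $\varphi\in C_0^\infty(\R^N)$. Passing to the limit in \eqref{gsr2}, we get $\CL(hf)=0$.

By \eqref{ell}, $\ell_+(f)=\lim\ell_+(f_k)=1$, and similarly $\ell_-(f)=0$. So $f$ is not constant. The positive solutions $h$ and $h(1+f)$ are not proportional.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:sharp} $(iii)$}]
Now $\kappa>3$, so that $1<q_*<2$. Take $h(x)=\langle x'\rangle^{1-\kappa}$, where $\langle x'\rangle=(1+|x'|^2)^{1/2}$. This function is integrable with respect to $x'$.\smallskip

\noindent\textbf{Step 1.} \emph{Condition $(S_{q_*})$ holds.} Let $\varphi=hf\in C_0^\infty(B_r(z))$, so that $Q(\varphi)=\CE_h(f)$. If $r\le1$, then $h$ is comparable to a constant in $B_{2r}(z)$. Restricting $\CE_h(f)$ to $x\in B_r(z)$ and $y\in B_{2r}(z)\setminus B_r(z)$ gives $\|\varphi\|_{L^2}^2\le Cr^{2s}Q(\varphi)$. This implies $(S_{q_*})$ on such balls.

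Let $r\ge1$. Let $g(t)$ be the mean of $f(t,\cdot)$ over $B_1'$, and let $\tilde f(x)$ be the mean of $f$ over
\[
Z_x=\{y:\ |y'|<1,\ |y_1-x_1|<\langle x'\rangle\}.
\]
For $y\in Z_x$ we have $h(y)j(x-y)\ge c\,h(x)/|Z_x|$. By Jensen's inequality,
\[
\|h(f-\tilde f)\|_{L^2}^2\le CQ(\varphi),\qquad\int_1^2\|g(\cdot+t)-g\|^2_{L^2(\R)}\,dt\le CQ(\varphi).
\]
The function $g$ is supported in an interval of length $2r$. A telescoping sum therefore gives $\|g\|_{L^2}\le Cr\|g(\cdot+t)-g\|_{L^2}$ for $1\le t\le2$, and so $\|g\|_{L^2}^2\le Cr^2Q(\varphi)$. Moreover $\tilde f(\cdot,x')$ is an average of translates of $g$, so $\|h\tilde f\|_{L^p}\le C\|g\|_{L^p}$ for $p\in[1,2]$. Writing $\varphi=h(f-\tilde f)+h\tilde f$ in $B_r(z)$ and using H\"older's inequality, we obtain
\begin{equation}\label{guide}
\|\varphi\|_{L^p}^2\le C\big(r^{\frac{2N}p-N}+r^{\frac2p+1}\big)Q(\varphi),\qquad1\le p\le2 .
\end{equation}
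For $p=q_*$ we have $\frac2p+1=\frac{2N}p+2s-N$. Hence \eqref{guide} gives $(S_{q_*})$.\smallskip

\noindent\textbf{Step 2.} \emph{Inequality \eqref{BHP} fails.} Let $r\ge1$ and $w=G_{B_{2r}}[1]$. Since $Q(w)=\int w$, estimate \eqref{guide} with $p=1$ gives $\int w\le C(r^N+r^3)$. Also $T_h(0,r)\le Cr^{1-\kappa}$ and $\int_{B_r}h\ge cr$. If \eqref{BHP} held, we could integrate \eqref{entire} over $B_r$, with $u=h$ and $K'=1$. This would give
\[
r^\kappa\le C(r^N+r^3)\qquad\forall r\ge1,
\]
which is false because $\kappa>\max\{N,3\}$.
\end{proof}

\end{document}
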